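# Seidel's connections on equivariant Floer cohomology, by polynomial division

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Seidel's theorem that $S^1$-equivariant Hamiltonian Floer cohomology carries canonical $q$- and $u$-connections extending the quantum connection. The equivariant differential is parametrized by polynomials $E(X)$. The Cartan formula behind both connections then comes from the fact that $E(-1)=0$ exactly when $1+X$ divides $E$.

## 1. Introduction

Let $(M,\omega)$ be a compact symplectic manifold with convex contact type boundary, possibly empty. Let $\epsilon>0$ be a number that is not a Reeb period. We treat two cases together.

- **Case (q):** $c_1(M)=0$. Let $A\subset\mathbb R$ be the group generated by $1$ and the periods of $\omega$. Let $\Lambda$ be the Novikov ring in $q$ with exponents in $A$ and coefficients in the ring generated by $A$. Fix a lift $[\Omega]\in H^2(M;A)$ of $[\omega]$.
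- **Case (u):** $[\omega]=\gamma c_1(M)$ with $\gamma\ge0$. Put $\Lambda=\mathbb Z$, $q=1$ and $[\Omega]=c_1(M)$. Gradings are taken mod $2$.

Equivariant Floer cohomology $HF^*_{eq}(M,\epsilon)$ is a $\Lambda[[u]]$-module. It has a forgetful map to $HF^*(M,\epsilon)$, and it receives the PSS map $B_{eq}$ from $H^*(M;\Lambda[[u]])$, which is an isomorphism for small $\epsilon$. The quantum connections in the two cases are

$$D_q=u\partial_q+q^{-1}[\Omega]*{},\qquad D_u=2u^2\partial_u+u\mu-2c_1(M)*{},$$

where $\mu$ multiplies $H^j(M)$ by $j$.

**Theorem** (Seidel [S2, Theorems 2.1 and 2.2]). *The module $HF^*_{eq}(M,\epsilon)$ has a canonical additive endomorphism $\Gamma_q$ of degree $2$ in case (q), and a canonical even additive endomorphism $\Gamma_u$ in case (u), with the following properties.*

1. *For $f\in\Lambda[[u]]$,*
$$\Gamma_q(fx)=f\,\Gamma_qx+u(\partial_qf)x,\qquad \Gamma_u(fx)=f\,\Gamma_ux+2u^2(\partial_uf)x.$$
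2. *The forgetful map intertwines $\Gamma_q$ with the quantum cap product by $q^{-1}[\Omega]$, and $\Gamma_u$ with that by $-2c_1(M)$.*
3. *$\Gamma_qB_{eq}=B_{eq}D_q$ and $\Gamma_uB_{eq}=B_{eq}D_u$.*

Seidel proves part 3 for small $\epsilon$, and mentions the general case for $\Gamma_q$ without proof. Our argument covers every $\epsilon$.

**Previous proofs.** The theorem has its origins in Givental's heuristic picture of equivariant Floer theory [Gi] and Getzler's Cartan formula in cyclic homology [Ge]. The difficulty is to prove a Floer-theoretic Cartan formula to all orders in $u$. We know of three constructions.

- Seidel [S2] attaches cobordisms to real blow-ups of spaces of flow lines on $\mathbb CP^\infty$. He determines their topology with the $s$-cobordism theorem, and then finds the rotation angle and the marked point by obstruction theory. For part 3 he uses transversality for time-independent Floer data.
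- Liebenschutz-Jones [LJ] constructs multivariable connections and proves that they are flat. He replaces the formal variable $u$ by a Morse-theoretic cup product on $\mathbb CP^\infty$, and his operator has an additional correction term involving cappings.
- Pomerleano and Seidel [PS1], working with divisor complements, use Ganatra's angle-decorated cylinders [Ga] and two further multiply indexed families of parameter spaces. They compare the result with the quantum connection in [PS2].

**What is new.** We give a closed formula (3) for the marked point. It defines a single manifold $Q_k$ at order $u^k$. Division by $1+X$ identifies $\partial Q_k$ with a circle times the parameter space of the differential at order $u^{k-1}$, and it preserves the rotation angle exactly. This one boundary gives the Cartan formula, independence of choices, and part 3. The proof needs no cobordisms between parameter spaces, no obstruction theory, no second module structure and no time-independent Floer data.

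The strategy of correcting naive differentiation by a cap product, and the algebra in §5, are Seidel's. So is the use of a hyperplane in $\mathbb CP^\infty$ and its real blow-up. Describing rotations by points on the cylinder follows [Ga, PS1], and symmetric products of the cylinder serve as parameter spaces, for another purpose, in [PS2]. We assume only the definitions and standard analysis recalled in §2.

## 2. Background

### Conventions

Identify $\mathbb R\times S^1$, where $S^1=\mathbb R/\mathbb Z$, with $\mathbb C^*$ by $z=e^{-2\pi(s+it)}$. We call $s$ the *height*. Outputs are at the left end, $s=-\infty$.

Consider pairs $(H,J)$ of a Hamiltonian of slope $\epsilon$ and a compatible almost complex structure, with the usual fixed behaviour at $\partial M$. They form a convex set, using the Cayley transform for $J$. A *datum* is a family of such pairs parametrized by the cylinder. Its *solutions* are the finite energy maps $v$ with

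$$\partial_sv+J(\partial_tv-X_H)=0.$$

Represent $[\Omega]$ by a smooth codimension two cycle $\Omega$ in $(M,\partial M)$. In case (q) it has coefficients in $A$, and incidence conditions are counted with these multiplicities. In case (u) it is the zero set of a transverse section of the anticanonical bundle, and we use that section to define Conley–Zehnder indices $i(x)$.

Fix a generic $s$-independent datum $F(t)$ whose periodic orbits avoid $\Omega$. Let $CF$ be the free $\Lambda$-module on its nullhomologous $1$-periodic orbits. In case (u), a solution with limits $x_\pm$ has

$$\operatorname{ind}v=i(x_-)-i(x_+)+2\,v\cdot\Omega. \tag{1}$$

### The equivariant complex

Let $P_k$ be the complex manifold of polynomials

$$E=1+e_1X+\dots+e_kX^k=\prod_{j=1}^k(1+z_jX),\qquad e_k\ne0.$$

We regard $z_1,\dots,z_k$ as unordered points of the cylinder. The *rotation angle* of $E$ is $\tau(E)=\arg(e_k)/2\pi\in S^1$. It is additive under multiplication.

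Call the heights of the $z_j$ *special*. In any sequence in $P_k$, after passing to a subsequence, the special heights fall into groups of bounded width that drift apart. This gives a factorization $E=E_1\cdots E_m$, ordered from left to right. A smooth family of data $F_E$, for all $k$, is *consistent* if the following hold.

- At heights $s$ beyond a distance $L_k$ from all special heights, $F_E(s,t)=F(t+\tau(E_<))$. Here $E_<$ is the product of the factors whose points lie to the left of $s$.
- When groups drift apart, the datum near the $i$-th group converges to the datum chosen for that group, with $t$ replaced by $t+\tau(E_1\cdots E_{i-1})$. Convergence is exponential, with all derivatives.

These are the usual definitions [S1, §8b; BO; S2, §5b] in different coordinates. The map $E\mapsto[e_k:\dots:e_1:1:0:\cdots]$ identifies $P_k$ with the space of parametrized negative gradient lines of $\sum j|w_j|^2$ on $\mathbb CP^\infty$, from the $k$-th critical point to the minimum. The flow translates the points to the left, $\tau$ is the holonomy of the Hopf bundle, and drifting apart is breaking of flow lines.

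We use three standard operations.

**The differential $d$** on $CF[[u]]$ uses a consistent, translation-equivariant family. Solutions have limits $x_-(t)$ and $x_+(t+\tau(E))$. They are taken modulo translation, and stationary Floer cylinders are omitted.

**The continuation map $\kappa$** relates two sets of choices, labelled $\pm$. Here the height $0$ is also special, with $F_-$ used to its left and $F_+$ to its right. Choose a cycle $\tilde\Omega$ in $\mathbb R\times M$ equal to $\mathbb R\times\Omega_\pm$ at the ends. In case (u), take the zero set of a homotopy of sections. For $\kappa$, the symbol $v\cdot\Omega$ means the intersection number of $(s,t)\mapsto(s,v(s,t))$ with $\tilde\Omega$.

**The PSS map $B:CM[[u]]\to CF[[u]]$** starts from a Morse complex of $M$, whose differential we also call $d$. Solutions are defined on $\mathbb C$. The slope decreases to zero as $s$ increases, and the datum is $(0,J_0)$ for $s\ge1$, with $J_0$ fixed and generic. The point $v(0)$ lies on the stable manifold of the input. The parameter space is the space of half flow lines $P_k^+=\mathbb C^k$, obtained by allowing $z_j=0$. The height $0$ is special, and all points to its right belong to its group.

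For $G\in\{d,\kappa,B\}$, a pair $(E,v)$ is *rigid* if $2k+\operatorname{ind}v=|G|$, where $|d|=1$ and $|\kappa|=|B|=0$. Summing over all $k$ and all rigid pairs, put

$$G(x_+)=\sum\pm u^kq^{v\cdot\Omega}x_-,\qquad G^\Omega(x_+)=\sum\pm(v\cdot\Omega)\,u^kq^{v\cdot\Omega}x_-. \tag{2}$$

Formula (1) holds for all three operations, with the Morse index for the input of $B$. The cohomology of $d$ is $HF^*_{eq}(M,\epsilon)$. The maps $\kappa$ give the canonical identifications between different choices, and $B$ induces $B_{eq}$.

### Standard analysis

We use the following facts about parametrized Floer equations [FH; FHS; HS; PSS; MS, Chapters 6, 10 and 12]. They are the facts needed to set up the operations above and to show that the ordinary PSS map respects products. A *stable solution* is a possibly broken solution, possibly with sphere bubbles.

**(A1) Choice of data.** Consistent data are constructed by induction on $k$, with earlier choices prescribing the data at infinity. One may also prescribe them on the boundary of the parameter space, provided that this prescription is itself consistent. By convexity, a partition of unity gives an extension.

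**(A2) Transversality.** For generic choices, moduli spaces and evaluation conditions are transverse away from the prescribed locus. Stable solutions of virtual dimension at most $1$ then have no bubbles. This holds for any number of parameters, since in both our cases there are no spheres of negative Chern number. Thus there are no stable solutions of negative dimension, those of dimension $0$ are unbroken, and those of dimension $1$ break at most once. We also arrange that rigid solutions are transverse to $\Omega$ (or $\tilde\Omega$), and that rigid PSS solutions have $v(0)\notin\Omega$.

**(A3) Compactness and gluing.** Solutions stay away from $\partial M$. Fix $k$, the virtual dimension and, in case (q), an upper bound on $v\cdot\Omega$. Then every sequence of solutions has a subsequence converging to a stable solution. In dimension $1$, each regular once-broken solution is the limit of exactly one end. The same holds for a regular solution on a domain with one node.

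**(A4) Signs.** Use coherent orientations, listing parameters first and pieces from left to right. A rigid solution for $d$ counts positively if its orbit $a\mapsto v(\cdot+a,\cdot)$ is positively oriented. The spaces $P_k$ introduce no signs, because they are complex and multiplication is holomorphic. Neither does an incidence condition of codimension two. So, as in ordinary Floer theory, breaking off a $d$-piece from an operation $G$ contributes $dG-Gd$ to the boundary if its parameter spaces have even dimension, and $-dG-Gd$ if they have odd dimension.

## 3. The marked point

For a nonzero polynomial $E=\sum e_jX^j$, define

$$\Phi(E)=\exp\!\left(\pi i\,\frac{\sum j|e_j|^2}{\sum|e_j|^2}\right)E(-1),$$

and set

$$Q_k=\{(E,t)\in P_k\times S^1:\ e^{2\pi it}\,\Phi(E)\in[0,\infty)\}. \tag{3}$$

The *marked point* associated with $(E,t)$ is $(0,t)\in\mathbb R\times S^1$. Multiplying $E$ by $X$ raises the fraction by $1$ and changes the sign of $E(-1)$. Hence

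$$\Phi(XE)=\Phi(E),\qquad \Phi(cE)=c\,\Phi(E)\quad(c\in\mathbb C^*). \tag{4}$$

**Lemma.**

*(a) $Q_0$ is the point $(E,t)=(1,0)$. For $k\ge1$, $Q_k$ is a $2k$-manifold with boundary, whose interior is an open subset of $P_k$. With the complex orientation, there is an orientation-preserving diffeomorphism*

$$S^1\times P_{k-1}\longrightarrow\partial Q_k,\qquad (t,E')\longmapsto((1+X)E',\,t).$$

*Moreover, $\tau((1+X)E')=\tau(E')$.*

*(b) Suppose that $E=E_-E_0E_+$, where $E_0$ converges and the points of $E_\pm$ tend to $s=\pm\infty$. Then the condition $(E,t)\in Q_k$ converges, exponentially and with all derivatives, to the condition $(E_0,\,t+\tau(E_-))\in Q_{\deg E_0}$.*

*Proof.* (a) Where $\Phi(E)\ne0$, the angle $t$ is determined by $E$. The zero set of $\Phi$ is the complex hyperplane section

$$\{E(-1)=0\}=(1+X)P_{k-1}.$$

Since $\Phi$ is a nowhere zero smooth multiple of $E(-1)$, it is an oriented normal coordinate along this set. The space $Q_k$ is obtained by passing to polar coordinates $\Phi=re^{-2\pi it}$, with $r\ge0$. In these coordinates the complex orientation is $(-\partial_r,\partial_t)$, and $-\partial_r$ points outwards. Finally, $(1+X)E'$ and $E'$ have the same leading coefficient.

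(b) Let $c$ be the leading coefficient of $E_-$. Then $E_-/c=\prod(X+z_j^{-1})$ tends to $X^{\deg E_-}$, and $E_+$ tends to $1$, both exponentially. By (4) and the smoothness of $\Phi$,

$$\Phi(E)/c=\Phi(E/c)\longrightarrow\Phi(X^{\deg E_-}E_0)=\Phi(E_0).$$

Since $c/|c|=e^{2\pi i\tau(E_-)}$, the claim follows. ∎

By consistency, $t+\tau(E_-)$ is the angular coordinate on the piece belonging to $E_0$. So (b) says that when a marked cylinder breaks, its marked piece again obeys rule (3).

Define $Q_k^+$ by using $P_k^+$ in (3). The same proof gives (b), and shows that $\partial Q_k^+=S^1\times P_{k-1}^+$.

## 4. Three identities

Choose generic consistent data over the spaces $Q_k$. The height of the marked point is special, and unmarked pieces carry the data of $d$. On the boundary, impose the *division rule*:

$$\text{the datum at }((1+X)E',\,t)\text{ is }F_{E'}. \tag{5}$$

To apply (A1), we must check that (5) is consistent. When a sequence in $\partial Q_k$ breaks, the point $z=1$ lies in the marked group, because it has height $0$. Dividing by $1+X$ therefore affects only that group, where (5) holds by induction. It changes no rotation angle, by Lemma (a). So consistency of (5) follows from that of the family $F_{E'}$.

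Define $\iota:CF[[u]]\to CF[[u]]$ by counting isolated triples $(E,t,v)$ with

$$(E,t)\in Q_k,\qquad v(0,t)\in\Omega,$$

with weights $\pm u^kq^{v\cdot\Omega}$. These moduli spaces have dimension $2k+\operatorname{ind}v-2$, so $\iota$ has degree $2$. Their compactness near $\partial Q_k$ is checked below. The $u^0$ term counts solutions with $v(0,0)\in\Omega$, which by definition gives the quantum cap product by $[\Omega]$.

Let $m:CM\to CM$ be the usual chain map inducing $[\Omega]*{}$. It counts, with weights $\pm q^{w\cdot\Omega}$, spheres $w$ that are holomorphic for a generic domain-dependent almost complex structure $K$. They satisfy $w(1)\in\Omega$, with $w(0)$ on the stable manifold of the input and $w(\infty)$ on the unstable manifold of the output.

**Proposition.** *Write $\simeq$ for chain homotopy. Then*

$$d\iota-\iota d=u\,d^\Omega, \tag{6}$$

$$\kappa\iota_+-\iota_-\kappa\simeq u\,\kappa^\Omega, \tag{7}$$

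$$Bm-\iota B\simeq u\,B^\Omega. \tag{8}$$

*Proof of (6).* Consider a stable marked solution of virtual dimension $\delta\le1$ whose marked piece lies over the boundary of its parameter space. Divide by $1+X$ and forget the marked point. By (5), the result is a stable solution for $d$, at order $u^{k-1}$, of virtual dimension

$$2(k-1)+\operatorname{ind}v-1=\delta-1\le0.$$

By (A2) it has no bubbles. The marked piece meets $\Omega$, so it is not a stationary cylinder. Applying (A2) again, we find that $\delta=1$, that there are no other pieces, and that the solution is rigid.

In particular, zero-dimensional moduli spaces have no limit points over the boundary, so $\iota$ is well defined.

In the one-dimensional spaces, points over $\partial Q_k$ correspond bijectively to pairs consisting of a rigid solution $(E',v)$ for $d$ and a point $(a,t)\in v^{-1}(\Omega)$. Given such a pair, translate the solution by $a$, so that the point has height $0$. Any $t$ is allowed, because $\partial Q_k=S^1\times P_{k-1}$. These are regular boundary points, since $(E',v)$ is regular and $v$ is transverse to $\Omega$.

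By Lemma (a) and (A4), their signs are computed with the orientation $(\partial_t,\partial_a)$, which is opposite to that of the cylinder. Each rigid solution therefore contributes its own sign times $-v\cdot\Omega$, at one order higher in $u$. The total is $-u\,d^\Omega$.

By Lemma (b) and (A2)–(A4), the remaining ends are once-broken solutions, and they contribute $d\iota-\iota d$. The signed boundary count is zero, which proves (6).

*Proof of (7).* Use the parameter spaces $\mathbb R\times Q_k$. For $(\sigma,E,t)$, add $\sigma$ to the heights of the points of $E$, put the marked point at $(\sigma,t)$, and require

$$(\sigma,v(\sigma,t))\in\tilde\Omega.$$

The heights $0$ and $\sigma$ are both special. Choose data consistent with those of $d_\pm$, $\iota_\pm$ and $\kappa$. On the boundary, use the datum of $\kappa$ for the translated points of $E'$. This is consistent for the same reason as (5). Let $h$ count the isolated solutions.

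The same division argument excludes all boundary solutions except the rigid solutions for $\kappa$, with a chosen intersection point with $\tilde\Omega$. Since

$$\partial(\mathbb R\times Q_k)=-\,\mathbb R\times S^1\times P_{k-1},$$

these contribute $-u\kappa^\Omega$. By Lemma (b), the ends $\sigma\to+\infty$ and $\sigma\to-\infty$ contribute $\kappa\iota_+$ and $-\iota_-\kappa$. Breaking off a $d$-piece contributes $-d_-h-hd_+$. This proves (7).

*Proof of (8).* Repeat the last construction on $\mathbb C$, with parameter spaces $\mathbb R\times Q_k^+$ and with $B$ in place of $\kappa$. The marked point is again $(\sigma,t)$. The points of $E$ are now translated by $b(\sigma)$, where $b$ is smooth, $b(\sigma)=\sigma$ for $\sigma\le-1$, and $b(\sigma)=0$ for $\sigma\ge0$. Only the end $\sigma\to+\infty$ needs further discussion.

At that end the marked point tends to $z=0$, and the domain degenerates to $\mathbb C$ with a sphere attached. Give the sphere the coordinate in which the node is $\infty$, the marked point is $1$, and the Morse constraint is at $0$. Require the data to converge to a PSS datum $F'_E$ on $\mathbb C$ and a domain-dependent almost complex structure $K_E$ on the sphere, equal to $J_0$ near $0$ and $\infty$. These depend consistently on $E\in P_k^+$ and are independent of $t$. The division rule prescribes

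$$F'_{(1+X)E'}=F_{E'},\qquad K_{(1+X)E'}=J_0,$$

where $F_{E'}$ is the datum of $B$. Off the hyperplane $E(-1)=0$, choose them generically.

No limit at $\sigma=+\infty$ lies over that hyperplane. Indeed, division would turn it into a stable PSS solution of virtual dimension at most $0$. By (A2), its sphere would be constant and its main component $v$ rigid. The incidence condition would then give $v(0)\in\Omega$, which (A2) excludes.

Thus the nodal solutions at this end are regular, and (A3) applies. If $n$ counts them, the boundary count used for (7) gives

$$n-\iota B\simeq uB^\Omega.$$

It remains to see that $n\simeq Bm$, which is the usual argument of [PSS]. Insert a gradient segment of length $\ell\in[0,\infty)$ at the node. As $\ell$ goes from $0$ to $1$, deform $(F'_E,K_E)$ generically and consistently to $(F_E,K)$. The non-generic data at $\ell=0$ cause no difficulty, since we have just seen that they admit no stable solutions of the relevant dimensions. The space $P_k^+$ has no boundary. So the only contributions are $n$ at $\ell=0$, the composite $Bm$ at $\ell=\infty$, and breaking off a $d$-piece. This proves (8). ∎

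## 5. Proof of the theorem

**Case (q).** Let $\partial_q$ act on coefficients, in the bases of orbits and critical points. By (2),

$$\partial_qG-G\partial_q=q^{-1}G^\Omega\qquad(G=d,\kappa,B).$$

Define

$$\Gamma_q=u\partial_q+q^{-1}\iota.$$

By (6), $\Gamma_q$ commutes with $d$. By (7), it commutes with $\kappa$ up to homotopy, so the induced map on cohomology is independent of all choices, including the cycle $\Omega$. By (8),

$$\Gamma_qB\simeq B(u\partial_q+q^{-1}m),$$

which gives part 3.

**Case (u).** Put $N=2u\partial_u+\mu$, where $\mu$ multiplies each generator by its index. By (1), a rigid solution has $2k+i(x_-)-i(x_+)=|G|-2\,v\cdot\Omega$. Hence

$$NG-GN=|G|\,G-2G^\Omega\qquad(G=d,\kappa,B).$$

Define

$$\Gamma_u=uN-2\iota.$$

By (6), $\Gamma_ud-d\Gamma_u=ud$. So $\Gamma_u$ preserves cocycles and coboundaries, and it acts on cohomology. By (7), it commutes with $\kappa$ up to homotopy, so this action is canonical. By (8),

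$$\Gamma_uB\simeq B(uN-2m),$$

which gives part 3.

In both cases, part 1 holds because $\iota$ is $\Lambda[[u]]$-linear. Part 2 holds because the forgetful map sets $u=0$, and $\iota$ then reduces to the quantum cap product by $[\Omega]$. ∎

## References

[BO] F. Bourgeois and A. Oancea, *$S^1$-equivariant symplectic homology and linearized contact homology*, Int. Math. Res. Not. (2017); arXiv:1212.3731.

[FH] A. Floer and H. Hofer, *Coherent orientations for periodic orbit problems in symplectic geometry*, Math. Z. 212 (1993).

[FHS] A. Floer, H. Hofer and D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995).

[Ga] S. Ganatra, *Cyclic homology, $S^1$-equivariant Floer cohomology, and Calabi–Yau structures*, Geom. Topol. 27 (2023).

[Ge] E. Getzler, *Cartan homotopy formulas and the Gauss–Manin connection in cyclic homology*, Israel Math. Conf. Proc. 7 (1993).

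[Gi] A. Givental, *Equivariant Gromov–Witten invariants*, Int. Math. Res. Not. (1996); arXiv:alg-geom/9603021.

[HS] H. Hofer and D. Salamon, *Floer homology and Novikov rings*, in The Floer Memorial Volume, Birkhäuser, 1995.

[LJ] T. Liebenschutz-Jones, *Shift operators and connections on equivariant symplectic cohomology*, arXiv:2104.01891.

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., Amer. Math. Soc., 2012.

[PSS] S. Piunikhin, D. Salamon and M. Schwarz, *Symplectic Floer–Donaldson theory and quantum cohomology*, in Contact and Symplectic Geometry, Cambridge Univ. Press, 1996, 171–200.

[PS1] D. Pomerleano and P. Seidel, *The quantum connection, Fourier–Laplace transform, and families of $A_\infty$-categories*, arXiv:2308.13567.

[PS2] D. Pomerleano and P. Seidel, *Symplectic cohomology relative to a smooth anticanonical divisor*, arXiv:2408.09039.

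[S1] P. Seidel, *A biased view of symplectic cohomology*, in Current Developments in Mathematics 2006, International Press, 2008.

[S2] P. Seidel, *Connections on equivariant Hamiltonian Floer cohomology*, Comment. Math. Helv. 93 (2018), 587–644; arXiv:1612.07460.
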